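\documentclass[11pt]{article}
\usepackage{amsmath,amssymb}
\usepackage[margin=1.1in]{geometry}

\newtheorem{thrm}{Theorem}[section]
\newtheorem{lemma}[thrm]{Lemma}
\newtheorem{prop}[thrm]{Proposition}
\newtheorem{cor}[thrm]{Corollary}
\newtheorem{remark}[thrm]{Remark}
\numberwithin{equation}{section}

\def\E{\mathbb{E}}
\def\P{\mathbb{P}}
\def\Q{\mathbb{Q}}
\def\R{\mathbb{R}}
\def\N{\mathbb{N}}
\def\dd{\,\mathrm{d}}
\def\bv{\mathbf{v}}
\def\bw{\mathbf{w}}
\def\bg{\mathbf{g}}
\def\bh{\mathbf{h}}
\def\bk{\mathbf{k}}
\def\bff{\mathbf{f}}
\def\pf{\noindent\textbf{Proof: }}
\def\qed{\hfill$\Box$\medskip}

\begin{document}
\allowdisplaybreaks

\title{\Large\bf A short proof of the convergence of the extremal process\\
for irreducible multitype branching Brownian motion}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We give a short proof of the results of Hou, Ren and Song on irreducible
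multitype branching Brownian motion: solutions of the associated F-KPP system
converge to a traveling wave, and the extremal process converges to a decorated
Poisson point process. After an exponential tilt, one linear combination of the
components solves the heat equation with a sink. The estimates we need follow by
reflecting its Duhamel formula in a fixed point and computing its first moment.
\end{abstract}

\section{Introduction and notation}

\subsection{Background}

The law of the rightmost particle of a branching Brownian motion (BBM) is
governed by the F-KPP equation, as was observed by McKean \cite{McKean}. Bramson
\cite{Bramson} determined the position of the front and proved convergence to a
traveling wave, and Lalley and Sellke \cite{LS} expressed this wave through the
derivative martingale. The point process seen from the front was then identified
by A\"{\i}d\'ekon et al.\ \cite{ABBS} and by Arguin et al.\ \cite{ABK}. Shorter
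routes to Bramson's results are known for a single type. See \cite{HNRR,Roberts}
for the position of the front up to $O(1)$, \cite{NRR} for a PDE proof of
convergence, and \cite{BDZ} for a second moment proof for branching random walks.

For irreducible multitype BBM, Ren and Yang \cite{RY} studied the traveling waves,
and Hou, Ren and Song \cite{HRS} proved the convergence of the front and of the
extremal process. The proof in \cite{HRS}, which is the only one we know for this
model, combines a spine decomposition, a tightness theorem, a non-local
Feynman--Kac formula and Bramson's estimates for Brownian bridges. The purpose of
this paper is to prove the same results without any of these.

The model is as follows. The set of types is $S=\{1,\dots,d\}$. Particles perform
independent standard Brownian motions. At rate $a_i>0$, a particle of type $i$ is
replaced at its current position by a random family, which with probability
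$p_{\bk}(i)$, $\bk\in\N^d$, has $k_j$ members of type $j$ for each $j$. We write
$Z(t)$ for the population at time $t$, $X_u(t)$ and $I_u(t)$ for the position and
type of $u\in Z(t)$, and $M_t:=\max_{u\in Z(t)}X_u(t)$. Under $\P_{(x,i)}$ the
process starts from one particle of type $i$ at $x$. Put
\[
m_{i,j}:=\sum_{\bk}p_{\bk}(i)k_j,\qquad M:=(m_{i,j}),\qquad
\Lambda:=\mathrm{diag}\{a_1,\dots,a_d\},\qquad A:=\Lambda(M-I).
\]
As in \cite{HRS}, we assume that $M$ is irreducible, that $p_{\mathbf 0}(i)=0$ for
all $i$, that the Perron--Frobenius eigenvalue $\lambda^*$ of $A$ is positive, and
that for some $\alpha\in(0,1]$,
\begin{equation}\label{moment}
\sum_{\bk}p_{\bk}(i)k_j^{1+\alpha}<\infty,\qquad i,j\in S.
\end{equation}
Let $\bg$ and $\bh$ be the positive left and right eigenvectors for $\lambda^*$
with $\langle\bg,\bh\rangle=\langle\bg,\mathbf 1\rangle=1$, and let
$\widetilde A:=A-\lambda^*I$. The Perron--Frobenius theorem provides
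$K_0,\gamma>0$ such that
\begin{equation}\label{PF}
\big\|e^{t\widetilde A}-\bh\bg^T\big\|\le K_0e^{-\gamma t},\qquad t\ge0.
\end{equation}
Throughout the paper,
\[
\beta:=\sqrt{2\lambda^*},\qquad \ell(t):=\frac{3}{2\beta}\log t,\qquad
m(t):=\beta t-\ell(t),\qquad \kappa:=\sqrt{2/\pi}.
\]

The F-KPP system of the model is
\begin{equation}\label{KPP}
\bv_t=\tfrac12\bv_{xx}+\Lambda\big(\varphi(\bv)-\bv\big),\qquad
\varphi_i(\bv):=1-\sum_{\bk}p_{\bk}(i)\prod_{j=1}^d(1-v_j)^{k_j}.
\end{equation}
By a solution we mean a mild solution with values in $[0,1]^d$. Since $\varphi$ is
Lipschitz, there is at most one for each Borel initial value. Conditioning on the
first branching time shows that there is one, given by McKean's formula
\begin{equation}\label{McKean}
1-v_i(t,x)=\E_{(0,i)}\prod_{u\in Z(t)}\Big(1-v_{I_u(t)}\big(0,x+X_u(t)\big)\Big).
\end{equation}
In particular, solutions are monotone in the initial value.

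Finally, put $\xi_u(s):=X_u(s)+\beta s$. The additive and derivative martingales
are
\[
W_s:=\sum_{u\in Z(s)}h_{I_u(s)}e^{-\beta\xi_u(s)},\qquad
D_s:=\sum_{u\in Z(s)}h_{I_u(s)}\xi_u(s)e^{-\beta\xi_u(s)}.
\]
It is shown in \cite{RY} that, $\P_{(0,i)}$-almost surely,
\begin{equation}\label{mart}
W_s\to0\qquad\mbox{and}\qquad D_s\to D_\infty\in[0,\infty)
\qquad\mbox{as }s\to\infty.
\end{equation}
The short proof is recalled in Remark \ref{rem:mart}. The limit $D_\infty$ is
denoted by $M_{\sqrt{2\lambda^*}}(\infty)$ in \cite{HRS}.

\subsection{Main results}

We call a solution $\bv$ of \eqref{KPP} \emph{admissible} if $\bv(0,\cdot)$
vanishes on $[N,\infty)$ for some $N\in\R$. The first result describes the front
of such a solution.

\begin{thrm}\label{thm1}
Let $\bv$ be admissible. Then the limit
\begin{equation}\label{Cv}
C_v:=\lim_{r\to\infty}\sqrt{\frac2\pi}\int_0^\infty ye^{\beta y}
\sum_{j=1}^dg_jv_j(r,y+\beta r)\dd y
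\end{equation}
exists and is finite. It is positive unless $\bv(0,\cdot)=0$ almost everywhere.
For all $i\in S$ and $x\in\R$,
\[
\lim_{t\to\infty}\big(1-v_i(t,m(t)+x)\big)
=\E_{(0,i)}\exp\big\{-C_vD_\infty e^{-\beta x}\big\}.
\]
\end{thrm}

For nonempty $S'\subset S$, let $M_t^{S'}$ be the rightmost position at time $t$
of a particle with type in $S'$ (with $\max\emptyset=-\infty$). If
$v_j(0,x)=1_{\{j\in S',\,x<0\}}$, then \eqref{McKean} and the symmetry of Brownian
motion give $v_i(t,x)=\P_{(0,i)}(M_t^{S'}>x)$. Write $C_\infty^{S'}\in(0,\infty)$
for the corresponding constant \eqref{Cv}, and $C_\infty:=C_\infty^S$.

\begin{cor}
For all $i\in S$ and $x\in\R$,
\[
\lim_{t\to\infty}\P_{(0,i)}\big(M_t^{S'}\le m(t)+x\big)
=\E_{(0,i)}\exp\big\{-C_\infty^{S'}D_\infty e^{-\beta x}\big\}.
\]
\end{cor}

The other two results concern the point processes
\[
\mathcal D_t:=\sum_{u\in Z(t)}\delta_{(X_u(t)-M_t,\,I_u(t))},\qquad
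\mathcal E_t:=\sum_{u\in Z(t)}\delta_{(X_u(t)-m(t),\,I_u(t))}
\]
on $\R\times S$. Point measures carry the vague topology.

\begin{thrm}\label{thm2}
Let $i\in S$ and $z\in\R$. Under $\P_{(0,i)}(\,\cdot\mid M_t>\beta t+z)$, the pair
$(\mathcal D_t,M_t-\beta t-z)$ converges in distribution as $t\to\infty$. The law
of the limit $(\mathcal D,Y)$ is the same for all $i$ and $z$. The variable $Y$ is
exponential with parameter $\beta$ and is independent of $\mathcal D$.
\end{thrm}

\begin{thrm}\label{thm3}
Fix $i\in S$. Conditionally on $D_\infty$, let $\sum_k\delta_{p_k}$ be a Poisson
point process on $\R$ with intensity $C_\infty D_\infty\beta e^{-\beta x}\dd x$.
Independently, let $\mathcal D^{(k)}=\sum_n\delta_{(\Delta_n^{(k)},q_n^{(k)})}$ be
i.i.d.\ copies of $\mathcal D$. Then, under $\P_{(0,i)}$, $\mathcal E_t$ converges
in distribution as $t\to\infty$ to
\[
\mathcal E_\infty:=\sum_{k,n}\delta_{(p_k+\Delta_n^{(k)},\,q_n^{(k)})}.
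\]
\end{thrm}

Restricting to $\R\times\{j\}$ gives the limit of the extremal process of the
particles of type $j$. Theorems \ref{thm1}, \ref{thm2} and \ref{thm3} are the
three main theorems of \cite{HRS}. We do not need the assumption $m_{i,i}=0$ made
there, nor the assumption that some component of $\bv(0,\cdot)$ equals $1$ on a
left half-line.

\begin{remark}\rm
The proof studies the scalar function
$U(t,x)=e^{\beta x}\langle\bg,\bv(t,\beta t+x)\rangle$. It solves the heat equation
with a sink and is at most $e^{\beta x}$. So, for any fixed $L$, it satisfies the
Duhamel formula of the Dirichlet problem on $(-L,\infty)$ up to an error
$O(e^{-\beta L})$. We use this twice, each time choosing $L$ according to the
terminal time. The first use gives a rough bound, which is enough for the first
moment of $U$ to converge to a positive limit. The second, with $L=\ell(t)$, gives
\[
e^{\beta x}v_i(t,m(t)+x)=(h_iC_v+o(1))x+O(1),\qquad 0\le x\le t^{1/4}.
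\]
All three theorems are read off from this estimate.

Several ideas are borrowed. The tilt, and the view of the nonlinearity as an
approximate Dirichlet condition, come from Hamel et al.\ \cite{HNRR} and from
Nolen, Roquejoffre and Ryzhik \cite{NRR}, whose method is the closest to ours.
Exact linear identities with the nonlinearity as a source are used in \cite{BBD},
odd solutions of the linear equation in \cite{BFRZ}, and small initial values are
studied in much greater detail in \cite{MRR}. Subsection \ref{ss:LS} is the
argument of Lalley and Sellke \cite{LS}, and Section \ref{s:extremal} is a
shortened form of the Laplace functional argument of \cite{ABK,HRS}. Our
contribution is the derivation of the estimate above. In contrast with \cite{NRR},
it needs no moving boundaries, self-similar variables, spectral estimates or sub-
and supersolutions, and no prior knowledge of the front or of traveling waves.
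\end{remark}

We write $f\lesssim g$, or $f=O(g)$, when $|f|\le Kg$ for a constant $K$. In
Section \ref{s:heat} the constant depends only on the branching mechanism. Later
it may also depend on the initial value, unless we say otherwise. We put
$x_+:=\max\{x,0\}$. Integrals without limits are over $\R$.

\section{Reduction to a heat equation}\label{s:heat}

In this section we derive two identities for an admissible solution $\bv$. Write
\eqref{KPP} as
\[
\bv_t=\tfrac12\bv_{xx}+A\bv-\mathbf F(\bv),\qquad
\mathbf F(\bv):=\Lambda\big(M\bv-\varphi(\bv)\big).
\]
With $\sigma:=\langle\bk,\bv\rangle$ we have
$1-\sigma\le\prod_j(1-v_j)^{k_j}\le e^{-\sigma}\le1-\sigma+\sigma^{1+\alpha}$.
Averaging over $\bk$ and using \eqref{moment}, we get
\begin{equation}\label{F}
0\le F_i(\bv)\lesssim\langle\bg,\bv\rangle^{1+\alpha},\qquad\bv\in[0,1]^d.
\end{equation}
Define
\[
\bw(t,x):=e^{\beta x}\bv(t,\beta t+x),\quad
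\bff(t,x):=e^{\beta x}\mathbf F\big(\bv(t,\beta t+x)\big),\quad
U:=\langle\bg,\bw\rangle,\quad f:=\langle\bg,\bff\rangle.
\]
Let $G_t(x):=(2\pi t)^{-1/2}e^{-x^2/(2t)}$. Since
$e^{\beta x}G_t(\beta t+x-y)=e^{-\lambda^*t}G_t(x-y)e^{\beta y}$, Duhamel's formula
for $\bv$ becomes
\begin{equation}\label{Duhamel-w}
\bw(t)=e^{(t-r)\widetilde A}\,G_{t-r}*\bw(r)
-\int_r^te^{(t-s)\widetilde A}\,G_{t-s}*\bff(s)\dd s,\qquad 0\le r<t.
\end{equation}
As $\bg^T\widetilde A=0$, it follows that
\begin{equation}\label{Duhamel}
U(t)=G_{t-r}*U(r)-\int_r^tG_{t-s}*f(s)\dd s,\qquad 0\le r<t.
\end{equation}
By \eqref{F} and $\langle\bg,\mathbf 1\rangle=1$,
\begin{equation}\label{basic}
0\le U(t,x)\le e^{\beta x},\qquad
0\le f_i(t,x)\lesssim e^{-\alpha\beta x}U(t,x)^{1+\alpha}\le U(t,x).
\end{equation}
In particular $U(t)\le G_t*U(0)$, where $U(0,x)\le e^{\beta x}1_{\{x<N\}}$. So $U$
and $f$ are bounded and have finite spatial moments of every order, locally
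uniformly in time. This justifies the uses of Fubini's theorem below.

The kernel
\[
Q_t(x,y):=G_t(x-y)-G_t(x+y)
=\frac{\kappa}{\sqrt t}\,e^{-(x^2+y^2)/(2t)}\sinh\frac{xy}{t}
\]
is odd in $y$. For $x,y\ge0$, the inequalities $z\le\sinh z\le ze^z$, $z\ge0$, and
the identity $\int_0^\infty(G_t(0)-G_t(z))\dd t=|z|$ give
\begin{equation}\label{Q}
\frac{\kappa xy}{t^{3/2}}\,e^{-(x^2+y^2)/(2t)}\le Q_t(x,y)
\le\frac{\kappa xy}{t^{3/2}},\qquad \int_0^\infty Q_t(x,y)\dd t\le2y.
\end{equation}

\begin{lemma}\label{lem:reflect}
Uniformly in $L\ge0$, $x\ge0$ and $0\le r<t$,
\[
U(t,x-L)=\int_0^\infty Q_{t-r}(x,y)U(r,y-L)\dd y
-\int_r^t\!\int_0^\infty Q_{t-s}(x,y)f(s,y-L)\dd y\dd s+O(e^{-\beta L}).
\]
\end{lemma}
\pf Subtracting \eqref{Duhamel} at $-x-L$ from \eqref{Duhamel} at $x-L$, we get
\[
U(t,x-L)-U(t,-x-L)=\int Q_{t-r}(x,y)U(r,y-L)\dd y
-\int_r^t\!\int Q_{t-s}(x,y)f(s,y-L)\dd y\dd s.
\]
By \eqref{basic}, both $U(t,-x-L)$ and the part $y<0$ of the first integral are at
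most $e^{-\beta L}$ in absolute value. By \eqref{basic} and \eqref{Q}, the part
$y<0$ of the second integral is
$\lesssim\int_0^\infty2ye^{-\beta(y+L)}\dd y\lesssim e^{-\beta L}$. \qed

The second identity is a form of Tanaka's formula. For $b\ge0$, define
\[
H_b(t):=\int(y+b)_+U(t,y)\dd y.
\]

\begin{lemma}\label{lem:Tanaka}
For all $b,t\ge0$,
\[
H_b(t)=H_b(0)+\frac12\int_0^tU(s,-b)\dd s-\int_0^t\!\int(y+b)_+f(s,y)\dd y\dd s.
\]
\end{lemma}
\pf Integrate \eqref{Duhamel}, with $r=0$, against $(y+b)_+$, and use
\[
\int G_\tau(y-z)(y+b)_+\dd y=(z+b)_++\frac12\int_0^\tau G_\sigma(z+b)\dd\sigma.
\]
The terms $(z+b)_+$ produce the first and last terms of the assertion. The
remaining terms add up to
\[
\frac12\int_0^t\Big(G_\tau*U(0)-\int_0^\tau G_{\tau-s}*f(s)\dd s\Big)(-b)\dd\tau,
\]
which equals $\frac12\int_0^tU(\tau,-b)\dd\tau$ by \eqref{Duhamel}. \qed

\section{Existence and positivity of $C_v$}

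The expression under the limit in \eqref{Cv} is $\kappa H_0(r)$. To study it, we
first prove a rough bound on $U$, keeping track of the size of the initial value.
Fix $\eta\in(2/3,1)$ with $\eta(1+\alpha)>1$.

\begin{lemma}\label{lem:rough}
Suppose that $v_j(0,\cdot)\le\theta1_{(-\infty,N)}$ for all $j\in S$, where
$\theta\in(0,1]$. Then
\[
U(t,x)\lesssim\theta^\eta(1+t)^{-3\eta/2}(1+x_+),\qquad t\ge0,\ x\in\R,
\]
with a constant that depends on the initial value only through $N$.
\end{lemma}
\pf Put $\rho:=\theta(1+t)^{-3/2}$ and define $L\ge0$ by $e^{-\beta L}=\rho$. If
$t\le1$, then $U(t,x)\le\theta e^{\beta N}\lesssim\rho$. If $x\le-L$, then
$U(t,x)\le\rho$. In the remaining case we apply Lemma \ref{lem:reflect} with
$r=0$, drop the term containing $f\ge0$, and use \eqref{Q}:
\[
U(t,x)\lesssim\rho+\frac{x+L}{t^{3/2}}\int_{-\infty}^N(y+L)_+\,\theta e^{\beta y}\dd y
\lesssim\rho(1+L)^2(1+x_+).
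\]
Since $\rho(1+L)^2\lesssim\rho^\eta$, the lemma follows. \qed

\begin{prop}\label{prop:C}
Let $\bv$ be admissible.

{\rm(i)} The limit \eqref{Cv} exists and is finite. Moreover,
$\kappa H_b(t)\to C_v$ as $t\to\infty$, uniformly in $0\le b\le t^{1/8}$.

{\rm(ii)} Under the hypothesis of Lemma \ref{lem:rough}, $C_v\lesssim\theta^\eta$,
with a constant that depends on the initial value only through $N$.

{\rm(iii)} $C_v>0$ unless $\bv(0,\cdot)=0$ almost everywhere.
\end{prop}
\pf The hypothesis of Lemma \ref{lem:rough} always holds with $\theta=1$. Since
$3\eta/2>1$, that lemma gives $\int_0^\infty U(s,0)\dd s\lesssim\theta^\eta$. Hence
$H_0(t)-\frac12\int_0^tU(s,0)\dd s$ is bounded below, and by Lemma
\ref{lem:Tanaka} it is nonincreasing. Therefore $H_0(t)$ converges, and its limit
is at most $H_0(0)+\frac12\int_0^\infty U(s,0)\dd s\lesssim\theta^\eta$. This
proves (ii) and the first part of (i).

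Now let $t\ge1$, $0\le b\le t^{1/8}$ and $R:=t^{1/4}$. We have
$0\le(y+b)_+-y_+\le b1_{\{|y|\le R\}}+by_+/R$, and Lemma \ref{lem:rough} gives
$U(t,y)\lesssim R/t$ for $|y|\le R$. Thus
\[
0\le H_b(t)-H_0(t)\lesssim bR^2/t+bH_0(t)/R\lesssim t^{-1/8},
\]
which completes the proof of (i).

For (iii), fix $b\ge0$ with $H_b(0)>0$. We mark with a superscript $\theta$ the
objects attached to the initial value $\theta\bv(0,\cdot)$, $\theta\in(0,1]$. By
\eqref{basic} and Lemma \ref{lem:rough},
\[
f^\theta(s,y)\lesssim\theta^{\eta(1+\alpha)}(1+s)^{-3/2}e^{-\alpha\beta y}(1+y_+)^2,
\]
uniformly in $\theta$. By monotonicity and Lemma \ref{lem:Tanaka}, there is
therefore a constant $K$, independent of $\theta$ and $t$, such that
\[
H_b(t)\ge H_b^\theta(t)
\ge\theta H_b(0)-\int_0^\infty\!\!\int_{-b}^\infty(y+b)f^\theta(s,y)\dd y\dd s
\ge\theta H_b(0)-K\theta^{\eta(1+\alpha)}.
\]
As $\eta(1+\alpha)>1$, the right-hand side is positive for small $\theta$. Fixing
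such a $\theta$ and letting $t\to\infty$, we get $C_v>0$ from (i). \qed

\section{Proof of Theorem \ref{thm1}}

Throughout this section $\bv$ is admissible, and for $t\ge1$,
\[
V(t,x):=t^{3/2}U(t,x-\ell(t))=e^{\beta x}\langle\bg,\bv(t,m(t)+x)\rangle.
\]
Given $t\ge4$, we put $L:=\ell(t)$ and $r:=\sqrt t$, so that $t^{3/2}e^{-\beta L}=1$
and $r\le t/2$. Lemma \ref{lem:reflect} then reads
\begin{equation}\label{split}
V(t,x)=J_1-J_2+O(1),\qquad t\ge4,\ x\ge0,
\end{equation}
where
\[
J_1:=t^{3/2}\int_0^\infty Q_{t-r}(x,y)U(r,y-L)\dd y,\qquad
J_2:=t^{3/2}\int_r^t\!\int_0^\infty Q_{t-s}(x,y)f(s,y-L)\dd y\dd s.
\]
Since $L\le r^{1/8}$ for large $t$, Proposition \ref{prop:C}(i) shows that
\begin{equation}\label{HL}
\kappa H_L(r)\to C_v\qquad\mbox{as }t\to\infty.
\end{equation}

\subsection{Upper bound for $\bv$}

Because $J_2\ge0$, an upper bound is immediate. It shows that the sink is
concentrated near $-\ell(t)$ and has size $t^{-3/2}$. Put $c:=\alpha\beta/2$.

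\begin{lemma}\label{lem:upper}
For $t\ge1$, $x\in\R$ and $i\in S$,
\[
V(t,x)\lesssim1+x_+,\qquad f_i(t,x-\ell(t))\lesssim t^{-3/2}e^{-c|x|}.
\]
\end{lemma}
\pf For $t\ge4$ and $x\ge0$, \eqref{Q} gives
\begin{equation}\label{J1up}
J_1\le(1-r/t)^{-3/2}\kappa H_L(r)\,x.
\end{equation}
By \eqref{split} and \eqref{HL}, the first bound holds for $x\ge0$ and large $t$.
It holds for $x<0$ because $V(t,x)\le e^{\beta x}$, and for $t$ in a bounded
interval because $U\le e^{\beta N}$. Next, \eqref{basic} gives
$f_i(t,x-\ell(t))\lesssim t^{-3/2}e^{-\alpha\beta x}V(t,x)^{1+\alpha}$. We insert
$V\lesssim1+x$ when $x\ge0$, and $V\le e^{\beta x}$ when $x<0$. \qed

\subsection{Asymptotics of $\bv$ ahead of the front}

We now substitute the bound on the sink back into \eqref{split}.

\begin{prop}\label{prop:tail}
Uniformly in $i\in S$ and $0\le x\le t^{1/4}$, as $t\to\infty$,
\[
e^{\beta x}v_i(t,m(t)+x)=\big(h_iC_v+o(1)\big)x+O(1).
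\]
\end{prop}
\pf \textbf{Step 1:} We show that $J_1=(C_v+o(1))x$. Since $t/2\le t-r\le t$,
\eqref{Q} gives
\[
t^{3/2}Q_{t-r}(x,y)\ge\kappa xy\,e^{-(x^2+y^2)/t}
\ge\kappa xy\Big(1-\frac{x^2+y^2}{t}\Big),\qquad y\ge0.
\]
Consequently
\[
J_1\ge\kappa x\Big((1-t^{-1/2})H_L(r)-\frac1t\int|y+L|^3U(r,y)\dd y\Big).
\]
As $U(r)\le G_r*U(0)$, the last integral is $\lesssim1+L^3+r^{3/2}\lesssim t^{3/4}$.
Together with \eqref{J1up} and \eqref{HL}, this proves the claim.

\textbf{Step 2:} We show that $J_2=o(1)x+O(1)$. By Lemma \ref{lem:upper},
\[
f(s,y-L)\lesssim s^{-3/2}e^{-c|y-(L-\ell(s))|},\qquad r\le s\le t.
\]
For $r\le s\le t/2$ we have $t^{3/2}Q_{t-s}(x,y)\lesssim xy$ and
$0\le L-\ell(s)\le L$. So the contribution of these times to $J_2$ is
\[
\lesssim x(1+L)\int_r^\infty s^{-3/2}\dd s=2x(1+L)t^{-1/4}.
\]
For $t/2\le s\le t$ we have $0\le L-\ell(s)\le\ell(2)$, and hence
$t^{3/2}f(s,y-L)\lesssim e^{-cy}$. Integrating first in $s$ and using \eqref{Q}, we
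see that the contribution of these times is
$\lesssim\int_0^\infty2ye^{-cy}\dd y\lesssim1$.

\textbf{Step 3:} By \eqref{split} and the first two steps,
$V(t,x)=(C_v+o(1))x+O(1)$. It remains to pass to the individual types. From
\eqref{Duhamel-w} and \eqref{Duhamel},
\[
\bw(t)-U(t)\bh=\big(e^{t\widetilde A}-\bh\bg^T\big)G_t*\bw(0)
-\int_0^t\big(e^{(t-s)\widetilde A}-\bh\bg^T\big)G_{t-s}*\bff(s)\dd s.
\]
We have $\sup_yf_j(s,y)\lesssim(1+s)^{-3/2}$ for all $j$, by Lemma \ref{lem:upper}
for $s\ge1$ and by \eqref{basic} for $s\le1$. Hence \eqref{PF} yields
\[
\sup_y|w_i(t,y)-h_iU(t,y)|\lesssim e^{-\gamma t}
+\int_0^te^{-\gamma(t-s)}(1+s)^{-3/2}\dd s\lesssim t^{-3/2}.
\]
Taking $y=x-\ell(t)$ and multiplying by $t^{3/2}$, we get
$e^{\beta x}v_i(t,m(t)+x)=h_iV(t,x)+O(1)$. \qed

\subsection{Proof of Theorem \ref{thm1}}\label{ss:LS}

\noindent\textbf{Proof of Theorem \ref{thm1}: }
The assertions about $C_v$ are in Proposition \ref{prop:C}. Put
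$\zeta_j(y):=h_jC_vy_+e^{-\beta y}$. There is a constant $K\ge1$ such that, for all
$j\in S$ and $y\in\R$, and whenever $y_t\to y$,
\begin{equation}\label{one}
\limsup_{t\to\infty}\big|1-v_j(t,m(t)+y_t)-e^{-\zeta_j(y)}\big|\le Ke^{-\beta y}.
\end{equation}
This is trivial for $y\le0$. For $y>0$ it follows from Proposition \ref{prop:tail}
and the bound $|e^{-\zeta_j(y)}-1+\zeta_j(y)|\le\zeta_j(y)^2\lesssim e^{-\beta y}$.

Fix $x\in\R$ and $s>0$, and let $x_t:=x+\ell(t)-\ell(t+s)$, so that $x_t\to x$.
Formula \eqref{McKean}, applied with initial value $\bv(t,\cdot)$, gives
\[
1-v_i\big(t+s,m(t+s)+x\big)
=\E_{(0,i)}\prod_{u\in Z(s)}\Big(1-v_{I_u(s)}\big(t,m(t)+x_t+\xi_u(s)\big)\Big).
\]
Let $\Xi_s:=\sum_{u\in Z(s)}\zeta_{I_u(s)}(x+\xi_u(s))$. The set $Z(s)$ is finite,
and $|\prod b_u-\prod b'_u|\le1\wedge\sum|b_u-b'_u|$ for numbers in $[0,1]$. So
\eqref{one} and the reverse Fatou lemma imply, with $K':=K/\min_jh_j$, that
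\[
\limsup_{t\to\infty}\big|1-v_i(t,m(t)+x)-\E_{(0,i)}e^{-\Xi_s}\big|
\le\E_{(0,i)}\big(1\wedge K'e^{-\beta x}W_s\big).
\]
Now let $s\to\infty$. The right-hand side tends to $0$ by \eqref{mart}. Also,
$W_s\to0$ forces $\min_u\xi_u(s)\to\infty$. Thus, almost surely,
$\Xi_s=C_ve^{-\beta x}(D_s+xW_s)$ for all large $s$, and this converges to
$C_vD_\infty e^{-\beta x}$. Bounded convergence completes the proof. \qed

\begin{remark}\label{rem:mart}\rm
For completeness we recall the standard proof of \eqref{mart}; see
\cite{Kyprianou,RY}. The motions are independent of the typed genealogy, and
$e^{sA}\bh=e^{\lambda^*s}\bh$. So for a nonnegative path functional $\Phi$ and a
standard Brownian motion $B$, the Cameron--Martin formula gives
\[
\E_{(0,i)}\sum_{u\in Z(s)}h_{I_u(s)}e^{-\beta\xi_u(s)}\Phi(\xi_u(\tau),\tau\le s)
=h_i\,\E\,\Phi(B_\tau,\tau\le s),
\]
where $\xi_u(\cdot)$ follows the ancestral line of $u$. By the branching property,
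$W$ is a nonnegative martingale. It is therefore almost surely bounded, so the
events $\Omega_b:=\{\xi_u(s)>-b\mbox{ for all }s\ge0,\ u\in Z(s)\}$, $b>0$,
increase to an event of probability one. Since
$\E_{(0,i)}(W_s;\Omega_b)\le h_i\P(\min_{\tau\le s}B_\tau>-b)\to0$, the limit of
$W$ is $0$. On $\Omega_b$, the sum $D_s+bW_s$ does not change if we keep only the
particles for which $\xi_u(\cdot)$ has stayed above $-b$. The restricted sum is a
nonnegative martingale, because $B+b$ stopped at $0$ is one. Hence $D_s$ has a
finite nonnegative limit.
\end{remark}

\section{The extremal process}\label{s:extremal}

In this section we deduce Theorems \ref{thm2} and \ref{thm3}. For a point measure
$\nu$, we write $\nu(\phi):=\int\phi\dd\nu$, and $\nu+y$ for $\nu$ translated by
$y$ in the space variable. We use the continuity theorem for Laplace functionals
(see \cite[Chapter 4]{Kallenberg}) in the following form. Let $\nu_t$ be point
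processes on a locally compact second countable Hausdorff space $E$. Suppose that,
for every $\phi\in\mathcal C_c^+(E)$, $\E e^{-\nu_t(\phi)}$ has a limit
$\mathcal L(\phi)$, and that $\mathcal L(\theta\phi)\to1$ as $\theta\downarrow0$.
Then $\nu_t$ converges in distribution to a point process with Laplace functional
$\mathcal L$.

Let $\mathcal T$ be the class of Borel functions $\phi:\R\times S\to[0,\infty]$
that vanish on $(-\infty,b]\times S$ for some $b\in\R$. For $\phi\in\mathcal T$,
the solution $\bv^\phi$ with $v_j^\phi(0,y)=1-e^{-\phi(-y,j)}$ is admissible. We
denote its constant \eqref{Cv} by $C(\phi)$. This is nondecreasing in $\phi$, and
Proposition \ref{prop:C}(ii) shows that
\begin{equation}\label{small}
\lim_{\theta\downarrow0}C(\theta\phi)=0\qquad\mbox{for bounded }\phi\in\mathcal T.
\end{equation}
Put $\overline{\mathcal E}_t:=\sum_{u\in Z(t)}\delta_{(X_u(t)-\beta t,\,I_u(t))}$.
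By \eqref{McKean} and the symmetry of Brownian motion,
\begin{equation}\label{dual}
v_i^\phi(t,\beta t+z)=\E_{(0,i)}\big(1-e^{-(\overline{\mathcal E}_t-z)(\phi)}\big).
\end{equation}
Proposition \ref{prop:tail} with $x=\ell(t)+z$ gives, for fixed $z\in\R$,
\begin{equation}\label{LD}
\lim_{t\to\infty}\frac{t^{3/2}}{\ell(t)}\,v_i^\phi(t,\beta t+z)
=h_iC(\phi)e^{-\beta z}.
\end{equation}
Let $\chi\in\mathcal T$ equal $\infty$ on $(0,\infty)\times S$ and $0$ elsewhere.
Then $v_i^\chi(t,x)=\P_{(0,i)}(M_t>x)$ and $C(\chi)=C_\infty>0$. We write $\Q_t^z$
for $\P_{(0,i)}(\,\cdot\mid M_t>\beta t+z)$ and for the corresponding expectation.

\medskip
\noindent\textbf{Proof of Theorem \ref{thm2}: }
We work on $E:=(-\infty,\infty]\times S$, in which the sets $[a,\infty]\times S$
are compact. Every $\phi\in\mathcal C_c^+(E)$ restricts to a bounded element of
$\mathcal T$. By \eqref{dual} and \eqref{LD},
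\[
\Q_t^z\big(e^{-(\overline{\mathcal E}_t-z)(\phi)}\big)
=\frac{v_i^{\phi+\chi}(t,\beta t+z)-v_i^\phi(t,\beta t+z)}{v_i^\chi(t,\beta t+z)}
\longrightarrow\frac{C(\phi+\chi)-C(\phi)}{C_\infty}=:\mathcal L(\phi).
\]
We have $1\ge\mathcal L(\theta\phi)\ge1-C(\theta\phi)/C_\infty$, so
$\mathcal L(\theta\phi)\to1$ by \eqref{small}. Hence, under $\Q_t^z$,
$\overline{\mathcal E}_t-z$ converges in distribution to a point process
$\overline{\mathcal E}$ on $E$ whose law does not depend on $i$ or $z$.

The position $\max\nu\in[-\infty,\infty]$ of the rightmost atom is a continuous
function of the point measure $\nu$ on $E$. Moreover, by \eqref{LD} for $\chi$,
\begin{equation}\label{exp}
\Q_t^z(M_t-\beta t-z>y)\to e^{-\beta y},\qquad y\ge0.
\end{equation}
So $Y:=\max\overline{\mathcal E}$ is exponential with parameter $\beta$, and in
particular finite. The map $\nu\mapsto(\nu-\max\nu,\max\nu)$ is continuous wherever
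$\max\nu$ is finite. Therefore $(\mathcal D_t,M_t-\beta t-z)$ converges in
distribution to $(\mathcal D,Y)$, where $\mathcal D:=\overline{\mathcal E}-Y$.

Finally, for bounded continuous $\Psi$ and $y>0$,
\[
\Q_t^z\big(\Psi(\mathcal D_t);\,M_t-\beta t-z>y\big)
=\Q_t^{z+y}\big(\Psi(\mathcal D_t)\big)\,\Q_t^z(M_t-\beta t-z>y).
\]
The law of $\mathcal D$ is the same for $z$ and for $z+y$. Letting $t\to\infty$ and
using \eqref{exp}, we get
$\E(\Psi(\mathcal D);Y>y)=e^{-\beta y}\,\E\Psi(\mathcal D)$. Thus $\mathcal D$ and
$Y$ are independent. \qed

\noindent\textbf{Proof of Theorem \ref{thm3}: }
Let $\phi\in\mathcal C_c^+(\R\times S)$ vanish on $(-\infty,b]\times S$. By
\eqref{dual} with $z=-\ell(t)$ and Theorem \ref{thm1},
\begin{equation}\label{Laplace}
\E_{(0,i)}e^{-\mathcal E_t(\phi)}=1-v_i^\phi(t,m(t))
\longrightarrow\E_{(0,i)}e^{-C(\phi)D_\infty}.
\end{equation}
We now express $C(\phi)$ in terms of $\mathcal D$. Since
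$\overline{\mathcal E}_t(\phi)=0$ unless $M_t>\beta t+b$,
\[
\frac{v_i^\phi(t,\beta t)}{v_i^\chi(t,\beta t+b)}
=\Q_t^b\big(1-e^{-\overline{\mathcal E}_t(\phi)}\big).
\]
By \eqref{LD}, the left-hand side tends to $e^{\beta b}C(\phi)/C_\infty$. By
Theorem \ref{thm2}, the right-hand side tends to
\[
\E\big(1-e^{-(\mathcal D+Y+b)(\phi)}\big)
=e^{\beta b}\int_b^\infty\E\big(1-e^{-(\mathcal D+y)(\phi)}\big)\beta e^{-\beta y}\dd y.
\]
The integrand vanishes for $y\le b$, because $\mathcal D$ is carried by
$(-\infty,0]\times S$. Hence
\[
C(\phi)=C_\infty\int\E\big(1-e^{-(\mathcal D+y)(\phi)}\big)\beta e^{-\beta y}\dd y.
\]
By the exponential formula for Poisson point processes, applied conditionally on
$D_\infty$, the limit in \eqref{Laplace} is therefore
$\E e^{-\mathcal E_\infty(\phi)}$. In view of \eqref{small}, $\mathcal E_\infty$ is
almost surely locally finite, and the continuity theorem shows that $\mathcal E_t$
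converges to it in distribution. \qed

\end{document}
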